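# A short self-contained proof of the finite criterion for difference Gröbner bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** La Scala proved that, for orderings compatible with the order of difference polynomials, a difference Gröbner basis of order $d$ can be certified by a computation in order $2d$. We give a short proof from the definitions. It rests on one congruence and does not invoke Buchberger's criterion, the product criterion or the diamond lemma. It also needs a weaker hypothesis. La Scala's truncated termination theorem follows from it and Dickson's lemma. Examples show that the bound $2d$ is sharp and that the remaining hypothesis cannot be omitted.

## 1. Definitions and statements

Let $K$ be a field, $X$ a set of letters and $\Sigma=\mathbb N^r$. Put
$$P=K[x(\alpha): x\in X,\ \alpha\in\Sigma].$$
For $\sigma\in\Sigma$, the *shift* $f\mapsto f^\sigma$ is the ring endomorphism with $x(\alpha)^\sigma=x(\alpha+\sigma)$. Shifts may fix $K$, as in [LS], or act on $K$ by field endomorphisms, as in [GLS].

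Fix a *$\Sigma$-ordering* $\prec$. This is a well-ordering of the monomials such that
$$m\prec n\quad\Longrightarrow\quad w\,m^\rho\prec w\,n^\rho \tag{1}$$
for every monomial $w$ and every $\rho\in\Sigma$. Write $\operatorname{lm}$ and $\operatorname{lc}$ for the leading monomial and leading coefficient. By (1), $\operatorname{lm}(wf^\rho)=w(\operatorname{lm}f)^\rho$.

Let $G\subset P$, and let $I$ be the *$\Sigma$-ideal generated by $G$*, that is, the ideal generated by $\Sigma G=\{g^\sigma: g\in G,\ \sigma\in\Sigma\}$. Without loss of generality, generators are always nonzero and monic.

A *row* is a polynomial $u\,g^\sigma$ with $u$ a monomial, $g\in G$ and $\sigma\in\Sigma$. Thus $I$ is the $K$-span of the rows. The usual definitions take the following form.

* $G$ is a *Gröbner $\Sigma$-basis* of $I$ if every nonzero $h\in I$ has the same leading monomial as some row.
* A *Gröbner representation* of $h$ over $F\subset\Sigma G$ writes $h$ as a $K$-linear combination of rows $ua$ with $a\in F$ and $\operatorname{lm}(ua)\preceq\operatorname{lm}h$. Zero has the empty representation.
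* For monic $a,b$, put
$$\ell=\ell(a,b)=\operatorname{lcm}(\operatorname{lm}a,\operatorname{lm}b),\qquad S(a,b)=\frac{\ell}{\operatorname{lm}a}\,a-\frac{\ell}{\operatorname{lm}b}\,b .$$
All monomials of the *S-polynomial* $S(a,b)$ are $\prec\ell$.
* A pair $(f^\sigma,g^\tau)$ with $f,g\in G$ is *critical* if $\min(\sigma,\tau)=0$ coordinatewise and the two leading monomials share a variable.

La Scala measures a shift $\alpha$ in two ways, which we treat together as its *size* $|\alpha|$:

* *order*: $|\alpha|=\alpha_1+\dots+\alpha_r\in\mathbb N$;
* *weight*: $|\alpha|=\alpha$, compared in a fixed monomial ordering of $\mathbb N^r$.

In both cases size is additive and nonnegative. Put $\Sigma_\lambda=\{\sigma:|\sigma|\le\lambda\}$.

The size $|f|$ of a polynomial is the largest $|\alpha|$ such that some $x(\alpha)$ occurs in $f$. Constants have size $-\infty$. For a monomial $u$ and $f\ne0$ we have
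$$|u\,f^\sigma|=\max(|u|,\ |\sigma|+|f|). \tag{2}$$
A polynomial is *homogeneous* if all its monomials have the same size.

**Theorem 1 (finite criterion).** *For any $\Sigma$-ordering and any $G$, the following are equivalent.*

*(a) $G$ is a Gröbner $\Sigma$-basis of $I$.*

*(b) The S-polynomial of every critical pair has a Gröbner representation over $\Sigma G$.*

*Suppose also that, for some size $\delta\ge 0$,*
$$|g|=|\operatorname{lm}g|\le\delta\qquad\text{for all }g\in G. \tag{H}$$
*Then (a) and (b) are equivalent to the following.*

*(c) The S-polynomial of every critical pair has a Gröbner representation over $\Sigma_{2\delta}G$.*

*The representations in (c) can be chosen to involve only variables of size at most $2\delta$.*

La Scala's *Finite $\Sigma$-criterion* [LS, Proposition 6.14] is the equivalence of (a) and (c) when $G$ is finite and $\prec$ is *compatible with size*, meaning that $|m|<|n|$ implies $m\prec n$. Compatibility gives $|f|=|\operatorname{lm}f|$ for every nonzero $f$, so (H) holds with his $\delta=\max_{g\in G}|\operatorname{lm}g|$. (If $G\subset K$, there are no critical pairs and nothing to prove.) Theorem 1 therefore contains both his weight and his order version. Our $2\delta$ is his $\delta^2$ for weights and his $2d$ for orders.

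The *completion procedure*, called SigmaGBasis in [LS], repeats the following step. Choose an untreated critical pair of $G$ and divide its S-polynomial by $\Sigma G$. If the remainder is nonzero, make it monic and add it to $G$. The *$\lambda$-truncated* procedure treats only the pairs with $|\ell|\le\lambda$.

**Theorem 2 (truncated termination).** *Let $I$ be the $\Sigma$-ideal generated by a set $H$ of homogeneous polynomials. Suppose that $H_\lambda=\{h\in H:|h|\le\lambda\}$ and $\Sigma_\lambda$ are finite. Then the $\lambda$-truncated procedure with input $H_\lambda$ stops, however the pairs are chosen. Its finite output is the part of size at most $\lambda$ of a homogeneous Gröbner $\Sigma$-basis of $I$.*

This contains [LS, Propositions 6.6 and 6.11]. Finiteness of $\Sigma_\lambda$ is automatic for orders and is a standing assumption of [LS] for weights.

## 2. Earlier proofs and what is new

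The finite criterion and truncated termination are the two finiteness results of [LS]. We regard the first as its main theorem. Gerdt and La Scala [GLS] extended the order versions to nonconstant coefficients by the same method. These are the simplest earlier proofs I know. They reach the finite criterion in four stages:

1. Quote Buchberger's criterion [Bu] for infinitely many variables and generators.
2. Quote the product criterion, which discards pairs with coprime leading monomials.
3. Transport S-polynomials and their representations along shifts, obtaining the "$\Sigma$-criterion" [LS, Proposition 4.7].
4. Bound the shifts that occur.

Brouwer and Draisma [BD, Theorem 2.5] write out stages 1 and 3 for general monoid actions. For stage 1 they minimise both the top monomial of a representation and the number of summands attaining it, and then rewrite its coefficients. Gerdt [Ge, Theorem 2] states a difference criterion and refers to the classical proof.

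The present proof differs in three ways.

* **One congruence replaces stages 1–3.** Multiplication by a monomial and shifting are handled as a single operation, and the coprime case takes one line. There is one minimal choice, with no counting of summands or rewriting of polynomial coefficients. No outside result is used.
* **The hypothesis is weaker.** Condition (H) concerns only $G$. For example, it holds for homogeneous $G$ of bounded size under every $\Sigma$-ordering. This includes the elimination ("index") orderings, which the compatibility assumption excludes.
* **Truncation follows from the criterion.** We adjoin all homogeneous elements of $I$ above the cutoff, which makes the untreated pairs trivial. No comparison with a run of the classical algorithm is needed.

The underlying ideas are classical. Viewing an ideal as a span of rows goes back to Macaulay and Lazard [La]. Working modulo the rows below a given monomial is Bergman's "resolvability relative to $\le$" [Be]. Combined monomial and shift multipliers appear in [Ge]. The overlap estimate (5) below is La Scala's.

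The simplification claimed is in the complete argument: the earlier proof is also short if stages 1 and 2 are granted. Those stages are part of the theorem's content, since for $r=0$ Theorem 1 is exactly Buchberger's criterion together with the product criterion.

## 3. Proof of Theorem 1

### (b) implies (a)

For a monomial $m$, let $V(m)$ be the $K$-span of the rows with leading monomial $\prec m$. The map $h\mapsto wh^\rho$ sends rows to rows, so (1) gives
$$w\,V(m)^\rho\subset V(w\,m^\rho). \tag{3}$$
We claim that
$$p\equiv q\pmod{V(m)}\qquad\text{for any two rows }p,q\text{ with leading monomial }m. \tag{4}$$

Write $p=uf^\sigma$ and $q=vg^\tau$. Put
$$\rho=\min(\sigma,\tau),\qquad a=f^{\sigma-\rho},\qquad b=g^{\tau-\rho},\qquad \ell=\ell(a,b).$$
A shift renames variables injectively, so $\ell^\rho=\operatorname{lcm}(\operatorname{lm}f^\sigma,\operatorname{lm}g^\tau)$. This divides $m$, say $m=w\ell^\rho$, and then $p-q=w\,S(a,b)^\rho$. By (3), it suffices to show that $S(a,b)\in V(\ell)$.

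If $\operatorname{lm}a$ and $\operatorname{lm}b$ share a variable, the pair is critical and this follows from (b). Otherwise $\ell=\operatorname{lm}a\cdot\operatorname{lm}b$, and expanding either factor of $ab$ into terms gives
$$(\operatorname{lm}b)\,a\ \equiv\ ab\ \equiv\ (\operatorname{lm}a)\,b\pmod{V(\ell)} .$$
This proves (4).

Now write a nonzero $h\in I$ as a linear combination of rows, with the largest leading monomial $m$ as small as possible. Let $p$ be a row with leading monomial $m$. By (4), $h\equiv cp\pmod{V(m)}$ for some $c\in K$. Minimality of $m$ gives $c\ne0$. Hence $\operatorname{lm}h=\operatorname{lm}p$, which is (a).

### (a) implies (b)

*Division* of $h$ by $\Sigma G$ replaces $h$ by $h-\operatorname{lc}(h)\,p$ as long as $h\neq 0$ and some row $p$ has $\operatorname{lm}p=\operatorname{lm}h$. The leading monomial decreases, so division stops. Under (a), division of an element of $I$ can stop only at $0$. The subtracted rows then form a Gröbner representation.

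### The bound

Clearly (c) implies (b). Assume (a) and (H).

Let $(f^\sigma,g^\tau)$ be a critical pair. The shared variable gives $\sigma+\alpha=\tau+\beta$, where $x(\alpha)$ divides $\operatorname{lm}f$ and $x(\beta)$ divides $\operatorname{lm}g$. In each coordinate one of $\sigma,\tau$ is zero, so
$$\sigma_i\le\beta_i\quad\text{and}\quad\tau_i\le\alpha_i\qquad(1\le i\le r). \tag{5}$$
Thus $|\sigma|,|\tau|\le\delta$, and $f^\sigma$, $g^\tau$ and their S-polynomial have size at most $2\delta$.

By (H) and (2), every row has the same size as its leading monomial. Division of this S-polynomial therefore uses only rows $ug^\nu$ of size at most $2\delta$. If $g\ne1$, then (2) gives $|\nu|\le2\delta$. If $g=1$, we may take $\nu=0$. This proves (c) and the last assertion. ∎

By (5), a finite set $G$ has only finitely many critical pairs, under any $\Sigma$-ordering.

## 4. Proof of Theorem 2

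We use Dickson's lemma [Di]: *in any infinite sequence of monomials in finitely many variables, some term divides a later one.*

By (2), the rows of homogeneous generators are homogeneous. So their S-polynomials, and the remainders of these on division, are zero or homogeneous of size $|\ell|$.

No step of the procedure introduces a new letter. Hence all elements produced are homogeneous polynomials in the finitely many variables $x(\alpha)$ with $x$ occurring in $H_\lambda$ and $\alpha\in\Sigma_\lambda$. No new leading monomial is divisible by an earlier one. By Dickson's lemma only finitely many elements are added. So there are finitely many pairs to treat, and the procedure stops with a finite set $G$.

Let $E$ be the set of all monic homogeneous elements of $I$ of size greater than $\lambda$. Then $H\subset G\cup E\subset I$, so $G\cup E$ generates $I$ as a $\Sigma$-ideal. Consider a critical pair of $G\cup E$.

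* If $|\ell|\le\lambda$, both members come from $G$, so the pair was treated. The division, together with its remainder, gives a Gröbner representation over $\Sigma G$.
* If $|\ell|>\lambda$, the S-polynomial is zero or a scalar multiple of an element of $E$. It is its own Gröbner representation.

By Theorem 1, $G\cup E$ is a Gröbner $\Sigma$-basis of $I$. Its part of size at most $\lambda$ is $G$. ∎

La Scala deduces from his criterion that, for compatible orderings, a finite Gröbner $\Sigma$-basis can be computed whenever one exists. Compatibility is not needed for this. The argument is the standard one from noncommutative Gröbner bases [Mo]; compare [HKL, Algorithm 3.5].

**Corollary 3.** *Fix any $\Sigma$-ordering. Run the untruncated procedure on a finite set generating the $\Sigma$-ideal $I$, treating pairs in order of creation. It stops if and only if $I$ has a finite Gröbner $\Sigma$-basis, and it then returns one.*

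*Proof.* Each stage has finitely many critical pairs, so every pair is eventually treated. By Theorem 1, the union $G_\infty$ of all stages is a Gröbner $\Sigma$-basis. If the procedure stops, $G_\infty$ is its finite output.

Conversely, let $F$ be a finite Gröbner $\Sigma$-basis. Each of its finitely many leading monomials is the leading monomial of a row of $G_\infty$. So some finite stage is already a Gröbner $\Sigma$-basis. From then on all remainders are zero, and the remaining pairs are exhausted. ∎

## 5. Sharpness

In both examples $r=1$, so weight and order coincide.

**The bound $2d$ cannot be lowered.** Use the lexicographic ordering with
$$y(0)\prec x(0)\prec y(1)\prec x(1)\prec\cdots,$$
which is compatible with size. For $d\ge1$, let
$$G=\{g,\ y(0)\},\qquad g=x(0)x(d)-y(d).$$
The ideal $I$ is generated by the shifts of the leading monomials $x(0)x(d)$ and $y(0)$. So $G$ is a Gröbner $\Sigma$-basis, of order $d$.

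The critical pair formed by $g$ and its shift by $d$ has
$$\ell=x(0)x(d)x(2d),\qquad S=x(0)y(2d)-x(2d)y(d).$$
Exactly two rows contain the monomial $x(0)y(2d)$. One is $x(0)\bigl(x(d)x(2d)-y(2d)\bigr)$. Its leading monomial is $\ell$, so it cannot occur in a Gröbner representation of $S$. The other is $x(0)\cdot y(2d)$. Hence the shift of $y(0)$ by $2d$ is needed.

**The equality in (H) cannot be omitted.** Take letters $x_0,\dots,x_n$ with $n\ge3$. Use the lexicographic ordering in which $x_i(k)\prec x_j(l)$ if $i<j$, or if $i=j$ and $k<l$. Let
$$G=\{x_0(0),\ x_n(0)\}\cup\{x_i(0)-x_{i-1}(1):1\le i\le n\}.$$
Every variable is the leading monomial of a row, and $I\ne P$. So $G$ is a Gröbner $\Sigma$-basis, and all its elements have order at most $1$.

The two generators involving $x_n$ form a critical pair with S-polynomial $x_{n-1}(1)$. Their own rows have leading monomials too large to occur in a Gröbner representation of it.

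Now set $x_i(k)=1$ when $i+k=n$, and set all other variables to $0$. The S-polynomial takes the value $1$. Every shift of the remaining generators vanishes, except $x_0(n)$. So every Gröbner representation uses the shift of $x_0(0)$ by $n$. For arbitrary $\Sigma$-orderings, therefore, no bound on the shifts can depend on the order of $G$ alone.
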